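\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\players}{\mathcal{A}}
\newcommand{\items}{\mathcal{Q}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}

\title{Maximum Budgeted Allocation with Two Claimants per Item:\\
A Tight Half-Integral Rounding and an $11/14$-Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Maximum Budgeted Allocation (MBA), indivisible items are sold to players whose payments are capped by budgets. The configuration LP is known to beat the ratio $\frac34$ of the assignment LP, but the published improvements are by small unspecified constants. We prove two results. (i) In an arbitrary instance, every half-integral solution of the configuration LP can be rounded so that each player keeps $\frac56$ of its fractional value in expectation. This is best possible. (ii) For graph MBA, where an item has at most two bidders, the integrality gap is at least $\frac{11}{14}\approx0.786$, and there is a randomized $(\frac{11}{14}-\epsilon)$-approximation algorithm. The known upper bound on this gap is $\frac56$. Both results come from a new dependent rounding scheme, which makes items competing for the same part of a budget negatively correlated.
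\end{abstract}

\section{Introduction}

A seller of advertising space faces bidders who each state a price for every slot and a limit on their total spending. A slot given to a bidder who has reached the limit earns nothing, so the seller cannot simply choose the highest bids. This is the Maximum Budgeted Allocation problem (MBA). An instance has players $\players$, items $\items$, budgets $B_i>0$ and prices $0\le p_{ij}\le B_i$. Writing $p_i(S)=\sum_{j\in S}p_{ij}$, we look for disjoint sets $S_i\subseteq\items$ that maximize
\[
\sum_{i\in\players}w_i(S_i),\qquad\text{where } w_i(S)=\min\{B_i,\,p_i(S)\}.
\]

After a sequence of approximation algorithms \cite{GKP,AM,ABKMN}, Srinivasan \cite{Sri} and Chakrabarty and Goel \cite{CG} reached the ratio $\frac34$, which is the integrality gap of the assignment LP. (By the gap we mean the worst ratio of the integral optimum to the LP optimum.) Chakrabarty and Goel also showed that beating $\frac{15}{16}$ is NP-hard, and that the gap of the stronger configuration LP is at most $\frac56$. Viswanathan \cite{Vis} recently improved the hardness to $\frac{227}{243}$ by a reduction from Unique Games.

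Kalaitzis, M{\c a}dry, Newman, Pol\'a\v{c}ek and Svensson \cite{KMNPS} first showed that the configuration LP helps. They obtained a ratio $\frac34+c$ in two special cases, one of which is \emph{graph MBA}, where each item has a positive price for at most two players. They also lowered the upper bound on the general gap to $2\sqrt2-2$. Kalaitzis \cite{Kal} then proved $\frac34+c$ for all instances. In these results $c$ is a small unspecified constant, and \cite{Vis} lists them as the best known.

Both analyses in \cite{KMNPS} single out fractional values near $\frac12$ as the difficult case. The bucket rounding of Shmoys and Tardos \cite{ST} loses a full quarter when a player holds an expensive item with probability $\frac12$. Independent sampling of configurations loses a quarter on an item split evenly between two players. The $\frac56$ gap example of \cite{CG} is half-integral as well. It is therefore natural to ask how much the LP really loses on such solutions.

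\paragraph{Our contributions.}
We answer this question exactly. For a solution $y$ of the configuration LP, let $\Val_i(y)$ be the fractional value of player $i$, and let $x_{ij}$ be the fraction of item $j$ that it receives.

\begin{theorem}\label{thm:half}
Consider any MBA instance and any feasible $y$ with $x_{ij}\in\{0,\frac12,1\}$ for all $i,j$. There is a random allocation with $\EX[w_i(S_i)]\ge\frac56\Val_i(y)$ for every player $i$. The constant $\frac56$ cannot be increased, even for the total value.
\end{theorem}

For graph MBA we can round all solutions.

\begin{theorem}\label{thm:graph}
Let $y$ be feasible, and suppose each item $j$ has $x_{ij}>0$ for at most two players. There is a random allocation with $\EX[w_i(S_i)]\ge\frac{11}{14}\Val_i(y)$ for every player $i$. In particular, the configuration LP for graph MBA has integrality gap at least $\frac{11}{14}$, and graph MBA has a randomized polynomial-time $(\frac{11}{14}-\epsilon)$-approximation algorithm for every $\epsilon>0$.
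\end{theorem}

Both allocations can be sampled in polynomial time at a loss of a factor $1-\epsilon$. Prices and budgets are arbitrary, and two players may share any number of items. We do not determine the gap of general MBA, and for graph MBA we leave it between $\frac{11}{14}$ and $\frac56$.

The main idea is as follows. Each player splits its items into two layers and lays one on top of the other, so that a point of its budget is covered by two items. If each item goes to each of its claimants with probability $\frac12$, independently, such a point is lost with probability $\frac14$. We lower this to $\frac16$ for all points of all players at once. A counting argument arranges the layers so that, in one global order, each item overlaps at most one earlier item per claimant. We then assign the items in that order and keep every pairwise correlation within $[-\frac13,\frac13]$. This invariant leaves just enough room to serve both claimants of the next item.

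For Theorem~\ref{thm:graph}, the two layers are a sampled configuration and its complement. This works well when the complement is valuable. We show that the bucket rounding loses at most a quarter of the value of the same complement. A random choice between the two algorithms cancels this term.

The closest earlier result is due to Feige and Vondr\'ak \cite{FV}, who obtain $\frac56$ for half-integral solutions with \emph{two} submodular players. Theorem~\ref{thm:half} covers any number of budget-additive players. Viewing a budget as an interval covered by items, and gaining from negative correlation between overlapping items, is the ``panorama'' idea that Huang, Zhang and Zhang \cite{HZZ} use for the online problem. Rounding with a guaranteed amount of negative correlation also appears in \cite{BSS}. Our Lemma~\ref{lem:signs} can be seen as a signed version of the familiar fact that a $2$-degenerate graph is $3$-colourable, and so has a random cut containing each edge with probability $\frac23$.

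\section{Preliminaries}

\paragraph{Configuration LP.}
The relaxation has a variable $y_{iC}$ for every player $i$ and set $C\subseteq\items$:
\[
\begin{array}{rll}
\max & \sum_{i}\sum_{C}w_i(C)\,y_{iC}\\[2pt]
\text{subject to} & \sum_C y_{iC}=1 & \forall i\in\players,\\[2pt]
& \sum_i\sum_{C\ni j}y_{iC}\le1 & \forall j\in\items,\\[2pt]
& y_{iC}\ge0 & \forall i\in\players,\ C\subseteq\items .
\end{array}
\]
The empty configuration is allowed, so the equality is no restriction. For every $\epsilon>0$, a feasible solution with polynomial support and value at least $1-\epsilon$ times the optimum can be found in polynomial time \cite{CG}.

We treat $y_i$ as the distribution of a random configuration $C$. Thus $x_{ij}=\Pr_{C\sim y_i}[j\in C]$ and $\Val_i(y)=\EX_{C\sim y_i}[w_i(C)]$.

\paragraph{Complement value.}
Let $E_i=\{j: x_{ij}>0\}$ be the set of items that player $i$ claims. Define
\[
\Comp_i(y)=\EX_{C\sim y_i}\big[w_i(E_i\setminus C)\big].
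\]

\paragraph{Shared items.}
The following theorem is our rounding scheme. It does not refer to the LP, and we prove it in Section~\ref{sec:shared}.

\begin{theorem}\label{thm:shared}
Suppose each player $i$ has pairwise disjoint item sets $F_i,A_i,A_i'$ with $p_i(A_i)\ge p_i(A_i')$. Assume that an item of $F_i$ lies in no set of another player, and that every item lies in $A_i\cup A_i'$ for at most two players $i$. Then there is a random allocation such that, for every $i$,
\[
\EX[w_i(S_i)]\ \ge\ \tfrac16\,w_i(F_i)+\tfrac12\,w_i(F_i\cup A_i)+\tfrac13\,w_i(F_i\cup A_i').
\]
For every $\epsilon>0$, an allocation achieving $1-\epsilon$ times this bound can be sampled in polynomial time.
\end{theorem}

\section{A new bound for the bucket algorithm}\label{sec:bucket}

We recall the rounding of \cite{ST}, which is also the starting point of \cite{KMNPS}. We apply it to the marginals $x$, without trimming configurations that exceed the budget.

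\begin{quote}
\textbf{Algorithm 1 (buckets).}
\begin{enumerate}
\item Each player $i$ lists the items of $E_i$ by non-increasing price. It pours the masses $x_{ij}$, in this order, into consecutive buckets of capacity $1$, splitting an item between two buckets when necessary.
\item The result is a fractional matching between buckets and items. Write it as a convex combination of polynomially many integral matchings, and sample one of them.
\item Player $i$ receives the set $S_i$ of items matched to its buckets.
\end{enumerate}
\end{quote}

We use two properties. First, $\Pr[j\in S_i]=x_{ij}$. Second, for every $t\ge0$ the number of items of $S_i$ with price above $t$ is either $\lfloor N\rfloor$ or $\lceil N\rceil$, where $N=\sum_{j:p_{ij}>t}x_{ij}$. This is because these items fill the first $\lfloor N\rfloor$ buckets, a full bucket is always matched, and they appear in no bucket after number $\lceil N\rceil$.

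The usual analysis bounds the loss by a quarter of the largest price. The next lemma uses the configurations instead. It holds for all MBA instances.

\begin{lemma}\label{lem:bucket}
For every feasible $y$ and every player $i$, Algorithm~1 satisfies
\[
\EX[w_i(S_i)]\ \ge\ \Val_i(y)-\tfrac14\Comp_i(y).
\]
\end{lemma}

\begin{proof}
Drop the index $i$ and scale the budget to $1$. Put $\tau=p(E)-1$. If $\tau\le0$, then $w$ is additive on subsets of $E$ and $\EX[w(S)]=\Val$. So assume $\tau>0$.

We count what the player does not get. Let $Y=p(E\setminus S)$, and let $Z=p(E\setminus C)$ for $C\sim y_i$. Then
\[
w(S)=1-(Y-\tau)_+,\qquad w(C)=1-(Z-\tau)_+,\qquad \Comp=\EX[\min\{1,Z\}].
\]
Write $U=\EX[(Z-\tau)_+]=1-\Val$ and $O=\EX[(\tau-Z)_+]$. We have to show that $\EX[(Y-\tau)_+]\le U+\frac14\Comp$. Since $S$ and $C$ have the same marginals, $\EX[Y]=\EX[Z]=\tau+U-O$.

Let $m(t)$ be the number of items of $E\setminus S$ with price above $t$, so that $Y=\int_0^1m(t)\,dt$. Let $I$ be the indicator of the event $Y>\tau$, and let $u=\EX[I]$. Then
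\begin{equation}\label{eq:cov}
\EX[(Y-\tau)_+]=\EX[I\cdot(Y-\tau)]=u(U-O)+\int_0^1\Cov(I,m(t))\,dt .
\end{equation}
We bound the covariance in two ways.

By the second property above, $m(t)$ is a constant plus a $\{0,1\}$-valued variable. If the latter has mean $\beta$, then
\[
\Cov(I,m(t))\le\min\{u,\beta\}-u\beta\le u(1-u).
\]
We use this for $t<\min\{1,\tau\}$.

Since $m(t)\ge0$, we also have $\Cov(I,m(t))\le(1-u)\EX[m(t)]$. We use this for $t\ge\tau$. By the equality of marginals, and because $z\mapsto(z-\tau)_+$ is superadditive on nonnegative numbers,
\[
\int_\tau^\infty\EX[m(t)]\,dt=\EX\Big[\sum_{j\in E\setminus C}(p_j-\tau)_+\Big]\le\EX[(Z-\tau)_+]=U .
\]
Substituting both bounds into \eqref{eq:cov} gives
\[
\EX[(Y-\tau)_+]\le U+u(1-u)\min\{1,\tau\}-uO .
\]
Finally, $\min\{1,\tau\}\le\min\{1,Z\}+(\tau-Z)_+$ always holds, so $\min\{1,\tau\}\le\Comp+O$. Therefore
\[
\EX[(Y-\tau)_+]\le U+u(1-u)\Comp-u^2O\le U+\tfrac14\Comp. \qedhere
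\]
\end{proof}

\section{An algorithm for graph MBA}

In this section each item belongs to at most two of the sets $E_i$. For graph MBA this can be assumed, since deleting items of price zero from configurations does not change their value.

\subsection{Description of the algorithm}

The second rounding offers a player all of $E_i$ on equal terms. It uses $y$ only to form the two layers.

\begin{quote}
\textbf{Algorithm 2 (two layers).}
\begin{enumerate}
\item Each player $i$ samples a configuration $C_i\sim y_i$.
\item Let $A_i$ be the one of $C_i$ and $E_i\setminus C_i$ with the larger total price, and let $A_i'$ be the other. Set $F_i=\emptyset$.
\item Return the allocation of Theorem~\ref{thm:shared}.
\end{enumerate}
\end{quote}

The final algorithm runs Algorithm~1 with probability $\frac47$ and Algorithm~2 with probability $\frac37$.

\subsection{Analysis}

\begin{lemma}\label{lem:layers}
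For every player $i$, Algorithm~2 satisfies
$\EX[w_i(S_i)]\ge\frac12\Val_i(y)+\frac13\Comp_i(y)$.
\end{lemma}

\begin{proof}
Condition on the sampled configurations. The hypotheses of Theorem~\ref{thm:shared} hold, so the expected value of player $i$ is at least $\frac12w_i(A_i)+\frac13w_i(A_i')$. Since $w_i(A_i)\ge w_i(A_i')$, this is at least $\frac12w_i(C_i)+\frac13w_i(E_i\setminus C_i)$, whichever of the two sets was named $A_i$. Now take the expectation over $C_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
By Lemmas~\ref{lem:bucket} and~\ref{lem:layers}, the expected value of player $i$ is at least
\[
\frac47\Big(\Val_i(y)-\frac14\Comp_i(y)\Big)+\frac37\Big(\frac12\Val_i(y)+\frac13\Comp_i(y)\Big)=\frac{11}{14}\Val_i(y).
\]
Applying this to an optimal $y$ and summing over the players bounds the integrality gap. For the approximation algorithm, solve the LP approximately and use the polynomial-time version of Theorem~\ref{thm:shared}.
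\end{proof}

\section{Half-integral solutions}

We now allow arbitrary instances and prove Theorem~\ref{thm:half}. Only the marginals need to be half-integral, so a player may use many configurations.

\subsection{Choosing the layers}

\begin{lemma}\label{lem:half}
Let $y$ be feasible. Suppose that each item $j$ either has $x_{ij}=1$ for some $i$, or has at most two claimants, each with $x_{ij}\le\frac12$. Then there is a random allocation with $\EX[w_i(S_i)]\ge\frac56\Val_i(y)$ for every $i$.
\end{lemma}

\begin{proof}
Fix a player and drop its index. Let $F=\{j:x_j=1\}$, $H=E\setminus F$ and $T=p(H)$. Every configuration in the support contains $F$. Its value is therefore $g(\ell(C))$, where
\[
\ell(C)=p(C\cap H)\qquad\text{and}\qquad g(\ell)=\min\{B,\,p(F)+\ell\}.
\]
The function $g$ is concave and non-decreasing, and $\EX[\ell(C)]\le T/2$.

Choose $C^*$ in the support so that $|\ell(C^*)-T/2|$ is smallest. Let $A$ and $A'$ be the sets $C^*\cap H$ and $H\setminus C^*$, named so that $\ell_2=p(A)\ge\ell_1=p(A')$. Then $\ell_1+\ell_2=T$, and no configuration in the support has $\ell(C)$ strictly between $\ell_1$ and $\ell_2$. We claim that
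\begin{equation}\label{eq:chord}
\Val\le\tfrac12\big(g(\ell_1)+g(\ell_2)\big).
\end{equation}
If $\ell_1=\ell_2$, this follows from Jensen's inequality and monotonicity. Otherwise, let $\lambda$ be the affine function that agrees with $g$ at $\ell_1$ and $\ell_2$. It is non-decreasing, and by concavity $\lambda\ge g$ outside the interval $(\ell_1,\ell_2)$. Hence
\[
\Val=\EX[g(\ell(C))]\le\lambda(\EX[\ell(C)])\le\lambda(T/2),
\]
which is \eqref{eq:chord}.

The sets $F,A,A'$ of all the players satisfy the hypotheses of Theorem~\ref{thm:shared}. Since $g(\ell_2)\ge g(\ell_1)$, that theorem gives our player at least
\[
\tfrac12g(\ell_2)+\tfrac13g(\ell_1)\ \ge\ \tfrac5{12}\big(g(\ell_1)+g(\ell_2)\big)\ \ge\ \tfrac56\Val. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Half-integral marginals satisfy the hypothesis of Lemma~\ref{lem:half}, which gives the guarantee.

For tightness we recall the $\frac56$ example from \cite{CG}. Players $b_1,b_2$ have budget $2$, and players $s_1,s_2$ have budget $1$. An item $c$ has price $2$ for $b_1$ and $b_2$. For $k=1,2$, two items $e_k,f_k$ have price $1$ for $b_k$ and $s_k$. All other prices are zero.

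Give $b_k$ the configurations $\{c\}$ and $\{e_k,f_k\}$, and give $s_k$ the configurations $\{e_k\}$ and $\{f_k\}$, all with weight $\frac12$. This solution has value $6$. In any allocation some $b_k$ does not receive $c$. Then $b_k$ and $s_k$ together pay at most $2$, and the other two players pay at most $3$.
\end{proof}

\subsection{Two configurations per player}

The bound extends to some solutions with arbitrary weights, by the standard threshold argument for half-integrality.

\begin{corollary}
Let $y$ be feasible. Suppose each player has at most two configurations in its support and each item has at most two claimants. Then there is a random allocation with $\EX[w_i(S_i)]\ge\frac56\Val_i(y)$ for every $i$, and this is tight.
\end{corollary}

\begin{proof}
Draw $\theta$ uniformly from $(0,\frac12)$. Let $R(z)=0$ if $z<\theta$, let $R(z)=1$ if $z>1-\theta$, and let $R(z)=\frac12$ otherwise. Then $R$ is monotone, $R(z)+R(1-z)=1$, and $\EX[R(z)]=z$.

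Put $y'_{iC}=R(y_{iC})$. The weights of each player still sum to $1$, and the new marginals are $R(x_{ij})$. If $x_{ij}+x_{i'j}\le1$, then $R(x_{ij})\le R(1-x_{i'j})=1-R(x_{i'j})$. So $y'$ is feasible and half-integral, and $\EX[\Val_i(y')]=\Val_i(y)$. Apply Theorem~\ref{thm:half} to $y'$. The example above shows tightness.
\end{proof}

\section{Assigning shared items}\label{sec:shared}

This section proves Theorem~\ref{thm:shared}. We call an item \emph{shared} if it lies in some $A_i\cup A_i'$, and we call such a player $i$ a \emph{claimant} of the item. We first decide which items overlap, and then assign the items.

\subsection{Pairing the layers}

\begin{lemma}\label{lem:pair}
In polynomial time one can find an order of the shared items and numbers $m_i(j,k)\ge0$, for $j\in A_i$ and $k\in A_i'$, with the following properties. Call $j$ and $k$ \emph{partners at $i$} if $m_i(j,k)>0$.
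\begin{enumerate}
\item[(a)] $\sum_km_i(j,k)\le p_{ij}$ for every $j\in A_i$, and $\sum_jm_i(j,k)=p_{ik}$ for every $k\in A_i'$.
\item[(b)] At each of its claimants, an item has at most one partner that precedes it in the order.
\end{enumerate}
\end{lemma}

\begin{proof}
We fill the order from the back. For $j\in A_i\cup A_i'$ we keep a residual price $r_{ij}$, initially $p_{ij}$. We maintain the invariant
\[
h_i:=r_i(A_i)-r_i(A_i')\ge0 .
\]
A pair $(i,j)$ with $r_{ij}>0$ is a \emph{live end} of item $j$. Let $M_i$ and $M_i'$ be the largest residuals in $A_i$ and $A_i'$, with value $0$ for an empty set. A live end $(i,j)$ is \emph{easy} if
\[
j\in A_i'\ \text{ and }\ r_{ij}\le M_i,\qquad\text{or}\qquad j\in A_i\ \text{ and }\ r_{ij}\le h_i+M_i'.
\]
Otherwise it is \emph{hard}.

\emph{Claim: a player with a live end has more easy ends than hard ends.}
Drop the index $i$. Let $n$ and $n'$ be the numbers of live ends in $A$ and $A'$, and let $s$ be the number of hard ends. If $n'=0$, then $h=r(A)$ and every live end is easy. So let $n'>0$, which implies $n>0$. We may assume $s\ge1$.
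\begin{itemize}
\item If $M\ge M'$, the $n'$ live ends in $A'$ are easy, and the hard ends lie in $A$. Then
\[
h+sM'\le s(h+M')<r(A)=h+r(A')\le h+n'M',
\]
so $s<n'$.
\item If $M<M'$, the $n$ live ends in $A$ are easy, and the hard ends lie in $A'$. Then
\[
sM<r(A')\le r(A)\le nM,
\]
so $s<n$.
\end{itemize}
This proves the claim.

Suppose there are $L>0$ live ends in total. By the claim, fewer than $L/2$ are hard. An item has at most two live ends, so at least $L/2$ items have a live end. Hence some item $j$ has a live end and no hard end. We put $j$ in the last free position of the order, and settle each of its live ends $(i,j)$ as follows.

If the opposite layer of player $i$ has a live end, let $k$ be an item of largest residual in that layer. Pair $j$ with $k$ by the amount $\mu=\min\{r_{ij},r_{ik}\}$, and decrease $r_{ik}$ by $\mu$. If the opposite layer has no live end, let $\mu=0$. In both cases, set $r_{ij}=0$.

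If $j\in A_i'$, easiness gives that $\mu$ is the whole residual of $j$, so $h_i$ does not change. If $j\in A_i$, then $h_i$ decreases by the residual of $j$ minus $\mu$, which is at most $h_i$ by easiness. So the invariant is kept. When no live end remains, we put the remaining items at the front in any order.

No residual becomes negative, and the residual of an item of $A_i'$ decreases only through pairing. This gives (a). When $j$ is paired with $k$, the item $k$ has a live end. So $k$ has not been placed yet and will precede $j$. Thus every pair is created when its later item is settled, and this happens at most once per claimant. This gives (b).
\end{proof}

\subsection{Correlated signs}

For every shared item $j$ and claimant $i$, fix a sign $\eta_{ij}\in\{-1,1\}$, using opposite signs if $j$ has two claimants. We will draw signs $\sigma_j\in\{-1,1\}$ and give $j$ to the claimant with $\eta_{ij}\sigma_j=1$, if there is one.

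\begin{lemma}\label{lem:signs}
There is a distribution of the signs such that:
\begin{description}
\item[(P1)] every shared item goes to each of its claimants with probability $\frac12$;
\item[(P2)] if $j$ and $k$ are partners at $i$, then $i$ receives neither of them with probability $\frac16$.
\end{description}
For every $\epsilon>0$, one can sample in polynomial time from a distribution that satisfies (P1) and has probability at most $\frac16+\frac\epsilon3$ in (P2).
\end{lemma}

\begin{proof}
We draw the signs in the order of Lemma~\ref{lem:pair}, keeping the invariant
\begin{equation}\label{eq:inv}
\EX[\sigma_j]=0\qquad\text{and}\qquad|\EX[\sigma_j\sigma_l]|\le\tfrac13\quad\text{for all drawn } j\ne l .
\end{equation}
Consider the next item $j$. If it has an earlier partner $k$ at claimant $i$, then $i$ \emph{proposes} the sign
\[
d=-\eta_{ij}\eta_{ik}\sigma_k .
\]
This is the value of $\sigma_j$ for which $i$ gets exactly one of $j$ and $k$. By Lemma~\ref{lem:pair}(b) there are at most two proposals. If both come from the same item $k$, they are equal: then $j$ and $k$ have the same two claimants, and both $\eta$'s change sign from one claimant to the other. We count this as one proposal.

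We will ensure that $\EX[\sigma_jd]=\frac13$ for every proposal $d$. The choices below use fresh randomness.
\begin{itemize}
\item \emph{No proposal.} Draw $\sigma_j$ uniformly.
\item \emph{One proposal $d$, from item $k$.} With probability $\frac13$ set $\sigma_j=d$, and otherwise draw $\sigma_j$ uniformly. Then $\EX[\sigma_jd]=\frac13$. For every earlier $l$ we have $|\EX[\sigma_j\sigma_l]|=\frac13|\EX[d\sigma_l]|\le\frac13$.
\item \emph{Two proposals $d,d'$, from items $k\ne k'$.} Let $\rho=\EX[dd']$. By \eqref{eq:inv} we have $|\rho|\le\frac13$, so
\[
a:=\frac1{3(1+\rho)}\le\frac12 .
\]
Set $\sigma_j=d$ with probability $a$, set $\sigma_j=d'$ with probability $a$, and otherwise draw $\sigma_j$ uniformly. Then
\[
\EX[\sigma_jd]=\EX[\sigma_jd']=a(1+\rho)=\tfrac13 .
\]
This also gives \eqref{eq:inv} for $l\in\{k,k'\}$. For any other earlier $l$,
\[
|\EX[\sigma_j\sigma_l]|\le a\big(|\EX[d\sigma_l]|+|\EX[d'\sigma_l]|\big)\le\tfrac{2a}3\le\tfrac13 .
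\]
\end{itemize}
In all cases $\EX[\sigma_j]=0$. So the invariant is kept, and (P1) holds.

For (P2), let $j$ be the later of two partners at $i$, and let $d$ be the proposal of $i$. The probability that $i$ receives neither item is
\[
\EX\Big[\frac{1-\eta_{ij}\sigma_j}2\cdot\frac{1-\eta_{ik}\sigma_k}2\Big]=\frac{1-\EX[\sigma_jd]}4=\frac16 .
\]

It remains to discuss the running time. Each correlation $\EX[\sigma_j\sigma_l]$ is an explicit linear combination of at most two earlier ones, so all of them can be computed as we go. To control their bit length, fix a multiple $K$ of $3$ with $K\ge1/\epsilon$, and round each $a$ down to a multiple of $1/K$. The proof of \eqref{eq:inv} still applies, because it only needs $a\le\frac12$ and $a(1+\rho)\le\frac13$. The correlations among the first $n$ items are now integer multiples of $K^{-n}$. Every proposal satisfies $\EX[\sigma_jd]\ge\frac13-\frac4{3K}$, so the probability in (P2) is at most $\frac16+\frac1{3K}$.
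\end{proof}

\subsection{Proof of Theorem~\ref{thm:shared}}

Give $F_i$ to player $i$, and assign the shared items by Lemma~\ref{lem:signs}. Fix a player and drop its index. Starting at $0$, place the following segments one after another on the real line.
\begin{enumerate}
\item For each $j\in F$, a segment of length $p_j$, labelled by $j$.
\item For each pair of partners $j\in A$ and $k\in A'$, a segment of length $m(j,k)$, labelled by both $j$ and $k$.
\item For each $j\in A$, a segment of length $p_j-\sum_km(j,k)$, labelled by $j$.
\end{enumerate}
By Lemma~\ref{lem:pair}(a), the three groups end at $p(F)$, $p(F\cup A')$ and $p(F\cup A)$. Moreover, the segments labelled by an item $j$ have total length $p_j$.

Call a point \emph{covered} if the player receives one of its labels. The covered points have measure at most $p(S)$. Hence the covered points in $[0,B]$ have measure at most $w(S)$. By (P1) and (P2), points of the three groups are covered with probability $1$, $\frac56$ and $\frac12$, respectively. Therefore
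\begin{align*}
\EX[w(S)]&\ge w(F)+\tfrac56\big(w(F\cup A')-w(F)\big)+\tfrac12\big(w(F\cup A)-w(F\cup A')\big)\\
&=\tfrac16w(F)+\tfrac13w(F\cup A')+\tfrac12w(F\cup A).
\end{align*}
In the polynomial-time version, $\frac56$ is replaced by $\frac56-\frac\epsilon3\ge(1-\epsilon)\frac56$. \qed

\section{Conclusion and future directions}

The configuration LP for MBA loses exactly a factor $\frac56$ on half-integral solutions, for any number of players. In particular, the gap $2\sqrt2-2<\frac56$ found in \cite{KMNPS} cannot be reproduced with half-integral marginals. For graph MBA, the gap lies in $[\frac{11}{14},\frac56]$.

None of our roundings looks at the budgets. They therefore keep their guarantees when $w_i(S)=f_i(p_i(S))$ for any non-decreasing concave $f_i$ with $f_i(0)=0$. Indeed, on the finitely many possible loads such an $f_i$ is a nonnegative combination of functions $\min\{B,\cdot\}$. Each term can be analysed separately; in Lemma~\ref{lem:bucket} we first cap the prices at $B$, which changes neither that term nor the order of the items.

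Two questions remain open. The first is whether the gap of graph MBA is exactly $\frac56$. Algorithm~2 ignores the sizes of the marginals and uses only two layers, so a version of Lemma~\ref{lem:signs} that controls three or more overlapping items would be a natural next step. The second is to determine the gap of general MBA. Lemma~\ref{lem:bucket} already holds there, and what is missing is a substitute for Theorem~\ref{thm:shared} when items have many claimants.

\begin{thebibliography}{99}
\bibitem{AM} N. Andelman and Y. Mansour. Auctions with budget constraints. SWAT 2004.
\bibitem{ABKMN} Y. Azar, B. Birnbaum, A. Karlin, C. Mathieu and C. T. Nguyen. Improved approximation algorithms for budgeted allocations. ICALP 2008.
\bibitem{BSS} N. Bansal, A. Srinivasan and O. Svensson. Lift-and-round to improve weighted completion time on unrelated machines. STOC 2016.
\bibitem{CG} D. Chakrabarty and G. Goel. On the approximability of budgeted allocations and improved lower bounds for submodular welfare maximization and GAP. \emph{SIAM J. Comput.} 39(6), 2010.
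\bibitem{FV} U. Feige and J. Vondr\'ak. The submodular welfare problem with demand queries. \emph{Theory of Computing} 6, 2010. Preliminary version in FOCS 2006.
\bibitem{GKP} R. Garg, V. Kumar and V. Pandit. Approximation algorithms for budget-constrained auctions. APPROX 2001.
\bibitem{HZZ} Z. Huang, Q. Zhang and Y. Zhang. AdWords in a panorama. FOCS 2020.
\bibitem{Kal} C. Kalaitzis. An improved approximation guarantee for the maximum budgeted allocation problem. SODA 2016. arXiv:1511.09293.
\bibitem{KMNPS} C. Kalaitzis, A. M{\c a}dry, A. Newman, L. Pol\'a\v{c}ek and O. Svensson. On the configuration LP for maximum budgeted allocation. IPCO 2014. arXiv:1403.7519.
\bibitem{ST} D. Shmoys and \'E. Tardos. An approximation algorithm for the generalized assignment problem. \emph{Math. Programming} 62, 1993.
\bibitem{Sri} A. Srinivasan. Budgeted allocations in the full-information setting. APPROX 2008.
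\bibitem{Vis} V. Viswanathan. Improved hardness results for Nash social welfare, budgeted allocation and GAP via the Unique Games Conjecture. arXiv:2605.27098, 2026.
\end{thebibliography}

\end{document}
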